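\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{The Boundedness Threshold for the\\ Nonlocal Fisher--KPP Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $\p_t u=\Delta u+\mu u(1-\phi*u)$ when the competition kernel $\phi$ is an arbitrary probability measure on $\R^n$. The uniform bounds available so far require $\phi$ to be bounded below near the origin. We remove this requirement. Solutions are bounded, and spread at speed $2\sqrt\mu$, whenever $\mu$ is below a number $\Lambda>0$ that depends only on the support of $\phi$. This number is infinite exactly when the support contains the origin. If $\phi$ is even and its support leaves a smooth bounded convex hole around the origin, then $\Lambda$ is four times the first Dirichlet eigenvalue of the hole, and a dissipative estimate holds if and only if $\mu<\Lambda$. Above the threshold we construct solutions that grow at the exponential rate $\mu-\Lambda$. We do so for every isotropic kernel in dimension $n\ge2$, and for two classes of kernels on the line. For heavy-tailed kernels these solutions tend to zero outside a bounded set, so that invasion fails.
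\end{abstract}

\tableofcontents

\section*{Introduction}

Competition for resources is the mechanism that keeps a growing population finite. It often acts at a distance. A plant draws water from the soil around it, an animal forages over a home range, and individuals with different traits feed on overlapping resources. In some situations the competition is concentrated at a definite nonzero distance. Shading by trees, runoff on slopes and the depletion of prey around seabird colonies have been proposed as examples of shifted or ring-shaped interactions \cite{SK}.

The standard model for these effects is the nonlocal Fisher--KPP equation, in which the logistic term involves a convolution with a competition kernel \cite{Britton,GVA,BNPR}. It has no comparison principle, so even the boundedness of its solutions is not obvious. Hamel and Ryzhik \cite{HR} proved it on the line, for every growth rate $\mu$, when the kernel is an integrable function bounded below near the origin. They deduced that the population spreads at speed $2\sqrt\mu$. Penington \cite{Penington} gave a probabilistic proof, and Li, Chen and Surulescu \cite{LCS} treated higher dimensions and more general nonlinearities, under the same kind of hypothesis. The bound is the starting point for the finer results on the position of the front \cite{Penington,BHR}.

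Hamel and Ryzhik expected their theorem to extend to measures, but showed that positivity near the origin cannot simply be dropped. For the kernel $\frac12(\delta_{-R}+\delta_R)$ and a $2R$-periodic solution, the difference $u(t,x)-u(t,x+R)$ solves a linear equation, and it can grow exponentially when $\mu>\pi^2/R^2$. This leaves open the basic question of which kernels and growth rates keep the population bounded. To our knowledge, the answer was not known for a kernel proportional to $|x|^2e^{-|x|^2}$, for a one-sided kernel, or for the indicator function of an annulus. Nor was it known whether an integrable kernel can produce an unbounded solution.

Here we prove a bound for all kernels in all dimensions, and show that it is optimal for every even kernel on the line and every isotropic kernel in $\R^n$. The explanation is geometric. A very large population survives only on a set in which no two points compete, and it grows if the first Dirichlet eigenvalue of that set is less than $\mu$. For an isotropic kernel whose support lies at distance $R$ from the origin, the best such set is a ball of diameter $R$. The threshold is therefore
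\[
\mu R^2=4j_n^2,
\]
where $j_n$ is the first positive zero of the Bessel function $J_{n/2-1}$. It is independent of every other feature of the kernel.

An eigenvalue threshold is classical for the local logistic equation with a prescribed region free of competition \cite{Ouyang}. In our problem the region is selected by the solution. Exponential growth under negative feedback was found by Friesecke \cite{Friesecke} for a diffusion equation with delay. Our analysis of large solutions is a strong competition limit, in the spirit of \cite{DHMP} for local interactions and of \cite{CPQ,STTZ} for stationary problems with several species competing at a distance.

Section~\ref{s:model} introduces the model and computes the critical growth rate. The uniform bound is proved in Section~\ref{s:bounds} and its optimality in Section~\ref{s:large}. In Section~\ref{s:growth} we construct unbounded solutions and identify their profile. Section~\ref{s:spread} draws the consequences for invasion, and Section~\ref{s:final} lists the cases that remain open. The Appendix contains the proof of one lemma of Section~\ref{s:growth}.

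\section{Model of Competition at a Distance}\label{s:model}

\subsection{The Equation}

Let $u(t,x)$ be the population density at $x\in\R^n$, let $\mu>0$ be the growth rate, and let $\phi$ be a Borel probability measure on $\R^n$. We consider
\begin{equation}\label{eq}
\p_t u=\Delta u+\mu u(1-\phi*u),\qquad \phi*u(t,x)=\int u(t,x-z)\,\phi(dz).
\end{equation}
The initial datum $u_0$ is always nonnegative, bounded and uniformly continuous. The usual fixed point argument gives a unique solution. It is global because, with $G_t$ the heat kernel,
\begin{equation}\label{heat}
0\le u(t)\le e^{\mu(t-s)}G_{t-s}*u(s),\qquad 0\le s<t .
\end{equation}
It is smooth for $t>0$, with derivatives bounded locally in time. By uniqueness, it inherits the periods of $u_0$ and the orthogonal symmetries shared by $u_0$ and $\phi$. We write $\|\cdot\|_p$ for the $L^p$ norm, $B_L$ for the ball of radius $L$ centered at the origin, and $\lambda_1(U)$ for the first Dirichlet eigenvalue of $-\Delta$ in $U$.

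The relevant features of the kernel are
\[
S=\supp\phi\cup(-\supp\phi),\qquad R=\dist(0,S).
\]
If $R>0$, the \emph{hole} $H$ is the connected component of the origin in $\R^n\setminus S$. It is open, $H=-H$, and $\p H\subset S$.

\subsection{Segregated Profiles and the Critical Growth Rate}

We call a nonnegative function $v\in H^1(\R^n)$ \emph{segregated} if
\[
\Gamma_v(z):=\int v(x)v(x-z)\,dx=0\qquad\text{for all }z\in S .
\]
With the convention $\inf\emptyset=+\infty$, the \emph{critical growth rate} is
\begin{equation}\label{Lambda}
\Lambda=\inf\big\{\|\nabla v\|_2^2:\ v\text{ segregated with compact support},\ \|v\|_2=1\big\}.
\end{equation}
For $v\ge0$ we set $I(v)=\int v^2\,\phi*v$, and we denote by $\Omega_v$ the set of Lebesgue points of $v$ at which the Lebesgue value is positive. For $v\in H^1$, $\mathcal H^{n-1}$-almost every point is a Lebesgue point, and traces are given by the Lebesgue values \cite[Chapters 4 and 5]{EG}. Hence the trace of $v$ vanishes on every Lipschitz hypersurface disjoint from $\Omega_v$.

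\begin{lemma}\label{l:seg}
(i) If $v_k\ge0$ converges weakly to $v$ in $H^1$ and $I(v_k)\to0$, then $v$ is segregated.

(ii) If $v$ is segregated and $x,y\in\Omega_v$, then $x-y\notin S$.
\end{lemma}

\begin{proof}
(i) A subsequence converges almost everywhere, so $I(v)=0$ by Fatou's lemma. Thus $\Gamma_v=0$ $\phi$-almost everywhere. Since $\Gamma_v$ is continuous and even, it vanishes on $S$.

(ii) The set $\{v>0\}$ has density one at both $x$ and $y$, so $\Gamma_v(x-y)>0$.
\end{proof}

\begin{proposition}\label{p:Lambda}
(i) If $R=0$, then $\Lambda=+\infty$. If $R>0$, then $\pi^2/R^2\le\Lambda\le4j_n^2/R^2$.

(ii) If $R>0$ and $H$ is bounded and convex, then $\Lambda=4\lambda_1(H)$.
\end{proposition}

Since $j_1=\pi/2$, we have $\Lambda=\pi^2/R^2$ for every kernel on the line. For every rotation invariant kernel, $\Lambda=4j_n^2/R^2$.

\begin{proof}
(i) If $0\in S$, a segregated function satisfies $\|v\|_2^2=\Gamma_v(0)=0$. Suppose that $R>0$. The first eigenfunction of $B_{R/2}$, extended by zero, is segregated, which gives the upper bound. For the lower bound take $z\in S$ with $|z|=R$ and a segregated $v$. On almost every line parallel to $z$, the function $v$ belongs to $H^1(\R)$ and $v(x)v(x-z)$ vanishes identically. The components of $\{v>0\}$ on this line thus have length at most $R$. We apply Poincar\'e's inequality on each component and integrate over the lines.

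(ii) Since $H/2-H/2=H$, the first eigenfunction of $H/2$ is segregated, and $\Lambda\le4\lambda_1(H)$.

Conversely, let $v\ne0$ be segregated with compact support and let $0<\ep<1$. Choose $y_1,\dots,y_m\in\Omega_v$ such that the sets $y_i+\ep H$ cover $\Omega_v$. By Lemma~\ref{l:seg}, $y_i+\p H$ is disjoint from $\Omega_v$. Therefore $v\mathbf 1_{y_i+H}$ and $v-v\mathbf 1_{y_i+H}$ belong to $H^1$. Let $W$ be an atom of the finite partition generated by the sets $y_i+H$, with $W\cap\Omega_v\neq\emptyset$. Then $v\mathbf 1_W$ is a minimum of finitely many such functions. It belongs to $H^1$, and its gradient is $\mathbf 1_W\nabla v$.

Let $x,x'\in W\cap\Omega_v$. We have $x\in y_i+\ep H$ for some $i$, so $x'\in y_i+H$ and $x-x'\in(1+\ep)H$. The open convex set $K=\operatorname{conv}(W\cap\Omega_v)+\ep H$ thus contains the support of $v\mathbf 1_W$ and satisfies $K-K\subset(1+3\ep)H$. Brascamp and Lieb \cite[Section 6]{BL} proved that
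\[
\lambda_1\big(\tfrac12K_0+\tfrac12K_1\big)\le\tfrac12\lambda_1(K_0)+\tfrac12\lambda_1(K_1)
\]
for bounded open convex sets. Taking $K_0=K$ and $K_1=-K$ gives $\lambda_1(K)\ge4(1+3\ep)^{-2}\lambda_1(H)$, and so
\[
\int_W|\nabla v|^2\ge\frac{4\lambda_1(H)}{(1+3\ep)^2}\int_Wv^2 .
\]
It remains to sum over the atoms and let $\ep\to0$.
\end{proof}

\section{Uniform Bounds for General Kernels}\label{s:bounds}

No assumption is made on the probability measure $\phi$ in this section. We look for exponents $\omega\in\R$ such that
\begin{equation}\label{est}
\|u(t)\|_\infty\le C\big[1+e^{\omega t}(1+\|u_0\|_\infty)\big]\qquad\text{for all }t\ge0\text{ and all }u_0,
\end{equation}
where $C$ depends only on $\phi$, $\mu$ and $\omega$. The estimate is called \emph{dissipative} if $\omega<0$. In that case all solutions are bounded, and they eventually obey a common bound.

\begin{theorem}\label{t:bound}
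Estimate \eqref{est} holds for every $\omega\ne0$ with $\omega>\mu-\Lambda$. In particular, a dissipative estimate holds whenever $\mu<\Lambda$, and it holds for every $\mu$ if $0\in\supp\phi$.
\end{theorem}

The competition term alone gives no control, since it vanishes on segregated profiles of any size. The next lemma combines it with diffusion.

\begin{lemma}\label{l:coercive}
For $0<\lambda<\Lambda$ and $L>0$ there exists $M>0$ such that every nonnegative $v\in H^1_0(B_L)$ satisfies
\[
\|\nabla v\|_2^2+\mu I(v)\ge\lambda\|v\|_2^2-M .
\]
\end{lemma}

\begin{proof}
Otherwise there are functions $v_k$ that violate the inequality with $M=k$. Then $A_k=\|v_k\|_2\to\infty$, and $w_k=v_k/A_k$ satisfies $\|\nabla w_k\|_2^2+\mu A_kI(w_k)\le\lambda$. A subsequence converges to some $w$, weakly in $H^1_0(B_L)$ and strongly in $L^2$. By Lemma~\ref{l:seg}, $w$ is segregated. Since $\|w\|_2=1$ and $\|\nabla w\|_2^2\le\lambda$, this contradicts \eqref{Lambda}.
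\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bound}]
Choose $0<\lambda<\Lambda$ and $\ep>0$ with $\mu-\lambda+2\ep\le\omega$. Fix $x_0\in\R^n$ and set $\rho(x)=e^{-\sqrt\ep\,|x-x_0|}$ and $Y(t)=\int\rho^2u^2$. Integration by parts gives
\begin{equation}\label{Y}
\frac12Y'=(\mu+\ep)Y-\int|\nabla(\rho u)|^2-\mu\int\rho^2u^2\,\phi*u .
\end{equation}
By dilation we find $L$ and $\chi\in C_c^\infty(B_L)$ with $0\le\chi\le1$, $\|\chi\|_2=1$ and $\|\nabla\chi\|_2^2\le\ep$. Let $\chi_y=\chi(\cdot-y)$. Since $\int\chi\nabla\chi=0$, we have the IMS localization formula (see \cite{CFKS})
\[
\int\|\nabla(\chi_y\rho u)\|_2^2\,dy=\int|\nabla(\rho u)|^2+\|\nabla\chi\|_2^2\,Y .
\]
Let $\rho_y$ be the supremum of $\rho$ on $y+B_L$, and let $v_y=\chi_y\rho u/\rho_y$. As $v_y\le u$, Lemma~\ref{l:coercive} and translation invariance yield
\[
\|\nabla v_y\|_2^2+\mu\int v_y^2\,\phi*u\ge\lambda\|v_y\|_2^2-M .
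\]
We multiply by $\rho_y^2$ and integrate in $y$ to obtain
\[
\int|\nabla(\rho u)|^2+\mu\int\rho^2u^2\,\phi*u\ge(\lambda-\ep)Y-M',\qquad M'=M\int\rho_y^2\,dy .
\]
The constant $M'$ is finite and independent of $x_0$. By \eqref{Y}, $Y'\le2\omega Y+2M'$, so that
\[
Y(t)\le Ce^{2\omega t}\|u_0\|_\infty^2+\frac{M'}{|\omega|}\big(1+e^{2\omega t}\big).
\]
Finally, \eqref{heat} and the Cauchy--Schwarz inequality give $u(t+1,x_0)\le CY(t)^{1/2}$, while $u(t)\le e^\mu\|u_0\|_\infty$ for $t\le1$.
\end{proof}

\section{Large Solutions and Optimality of the Bound}\label{s:large}

In this section and the next one we assume that
\begin{equation}\label{H}
\phi\text{ is even},\qquad R>0,\qquad H\text{ is bounded and convex, with smooth boundary}.
\end{equation}
When $R>0$, this holds for all even kernels on the line and all rotation invariant kernels in dimension $n\ge2$.

\begin{theorem}\label{t:sharp}
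Under Assumption~\eqref{H}, estimate \eqref{est} fails for every $\omega<\mu-\Lambda$. Consequently, a dissipative estimate holds if and only if $\mu<4\lambda_1(H)$.
\end{theorem}

We prove this by showing that large even solutions obey a Dirichlet condition on the boundary of $H/2$.

\subsection{The Rescaled Problem}

Set $D=H/2$ and $\gamma=\mu-\Lambda$, and note that $\Lambda=\lambda_1(D)$. Let $\psi>0$ be the first Dirichlet eigenfunction of $D$, extended by zero and normalized by $\|\psi\|_2=1$.

We work on $X=\R^n$, where $|\cdot|_D$ denotes the norm with unit ball $D$. If $n=1$ and $R'=\max S$ is finite, we also allow the circle $X=\R/P\Z$ with $P=R+R'$. In that case solutions are $P$-periodic, integrals are taken over one period, and $|x|_D=2\dist(x,P\Z)/R$. Lemma~\ref{l:seg} holds on the circle with the same proof. In both cases $|\cdot|_D$ satisfies the triangle inequality, and
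\begin{equation}\label{geom}
|z|_D\ge2\quad\text{for }z\in S,\qquad\qquad 2x\in S\quad\text{for }x\in\p D .
\end{equation}
Let $E=X\setminus\overline D$. We use the notation
\[
\langle f\rangle=\int_D\psi f,\qquad\|f\|_\psi=\int_D\psi|f|,\qquad N(f)=\|f-\psi\|_\psi+\int_E|f| .
\]
Let $Q_t$ be the semigroup generated by $\Delta+\Lambda$ in $D$ with Dirichlet conditions. It is positive and symmetric, and $Q_t\psi=\psi$. There are $C,\beta>0$ such that
\begin{equation}\label{Q}
\|Q_tf\|_\psi\le\|f\|_\psi\quad(t\ge0),\qquad
\|Q_tf-\langle f\rangle\psi\|_{L^2(D)}\le Ce^{-\beta t}\|f-\psi\|_\psi\quad(t\ge1).
\end{equation}
For the second inequality, parabolic regularity and Hopf's lemma give $|Q_1g|\le C\|g\|_2\,\psi$. By duality $\|Q_1f\|_2\le C\|f\|_\psi$. We apply this to $f-\psi$ and then use the spectral gap.

Now let $u_k$ be even solutions on $X$, each a time translate of a solution with compactly supported datum. Let $A_k\to\infty$, and assume that $\|u_k(0)\|_1/A_k$ is bounded. We define
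\begin{equation}\label{vk}
v_k=\frac{e^{-\gamma t}u_k}{A_k},\qquad m_k=\mu A_ke^{\gamma t}\,v_k\,\phi*v_k,\qquad b_k(t)=\int_Ev_k(t),
\end{equation}
so that
\begin{equation}\label{eqv}
\p_tv_k=\Delta v_k+\Lambda v_k-m_k .
\end{equation}
Fix $0<t_0<T$. Integration of \eqref{eqv} and the bound \eqref{heat} give, for $0<t\le T$,
\begin{equation}\label{apriori}
\|v_k(t)\|_1+\int_0^T\!\!\int m_k\le C,\qquad\|v_k(t)\|_\infty\le Ct^{-n/2},\qquad\int_{\p D}v_k(t)\le Ct^{-1/2}.
\end{equation}
Multiplication of \eqref{eqv} by $v_k$ then gives
\begin{equation}\label{energy}
\int_{t_0}^T\big(\|v_k\|_{H^1}^2+A_kI(v_k)\big)\,dt\le C .
\end{equation}
These constants do not depend on $k$. For small $\eta>0$, the shell $\Sigma_\eta=\{1<|x|_D<1+\eta\}$ satisfies
\begin{equation}\label{shell}
\int_{\Sigma_\eta}v_k(t)\le C\min\{1,\eta\,t^{-n/2}\}.
\end{equation}

\subsection{The Limit of Large Amplitudes}

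A point of $\p D$ competes with its mirror image, where an even solution takes the same value. This is the origin of the boundary condition.

\begin{lemma}\label{l:trace}
As $k\to\infty$, and for every $z\in S$,
\[
\int_0^T\!\!\int_{\p D}v_k\to0,\qquad\int_{t_0}^T\!\!\int_Dv_k(t,x)v_k(t,x+z)\,dx\,dt\to0 .
\]
\end{lemma}

\begin{proof}
Let $F(v)=\int_{\p D}v+\int_Dv(x)v(x+z)\,dx$. By the last bound in \eqref{apriori}, it suffices to prove that $\int_{t_0}^TF(v_k)\,dt\to0$ for each $t_0>0$. The integrand is uniformly bounded. So if the claim fails, there are $\ep>0$ and a subsequence for which $F(v_k(t))\ge\ep$ on a set of times of measure at least $\ep$. By \eqref{energy}, this set contains a time $t_k$ at which $\|v_k\|_{H^1}^2+A_kI(v_k)\le C/\ep$.

A subsequence of $v_k(t_k)$ converges weakly in $H^1$ to an even function $v$, which is segregated by Lemma~\ref{l:seg}. Rellich's theorem and the compactness of the trace give $F(v)\ge\ep$. However, the second term of $F(v)$ is zero. If $x\in\p D\cap\Omega_v$, then $-x\in\Omega_v$ and $x-(-x)\in S$, contrary to Lemma~\ref{l:seg}. Hence the first term is zero too, a contradiction.
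\end{proof}

Competition is reciprocal, so the losses inside $D$ can be estimated by the losses outside.

\begin{lemma}\label{l:limit}
Uniformly for $t_0\le t\le T$ and $0\le s\le t$, we have as $k\to\infty$
\begin{itemize}
\item[(i)] $\displaystyle b_k(t)\le b_k(s)+\Lambda\int_s^tb_k+o(1)$,
\item[(ii)] $\displaystyle\|v_k(t)-Q_{t-s}v_k(s)\|_\psi\le\|\psi\|_\infty\Big(b_k(s)+\Lambda\int_s^tb_k\Big)+o(1)$,
\item[(iii)] $\displaystyle\int_Dv_k(t)\le\int_DQ_tv_k(0)+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $d_\eta$ be the continuous function that vanishes on $\overline D$, is harmonic in $\Sigma_\eta$, and equals $1$ elsewhere. As a distribution, $\Delta d_\eta$ is at most a constant $C_\eta$ times the surface measure of $\p D$. Testing \eqref{eqv} with $d_\eta$ gives
\begin{equation}\label{outer}
\int d_\eta v_k(t)+\int_s^t\!\!\int d_\eta m_k\le b_k(s)+\Lambda\int_s^tb_k+C_\eta\int_0^T\!\!\int_{\p D}v_k .
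\end{equation}
By \eqref{shell}, $b_k(t)\le\int d_\eta v_k(t)+C\eta$. We let $k\to\infty$, using Lemma~\ref{l:trace}, and then $\eta\to0$.

(ii) For $z\in S$ and every $x$ we have
\[
\psi(x)\le\|\psi\|_\infty\,d_\eta(x-z)+C\eta .
\]
Indeed, if $d_\eta(x-z)<1$, then $|x|_D>1-\eta$ by \eqref{geom}, and $\psi$ is Lipschitz. Since $\phi$ is even,
\[
\iint d_\eta(x-z)v_k(x)v_k(x-z)\,dx\,\phi(dz)=\int d_\eta\,v_k\,\phi*v_k .
\]
It follows that $\int\psi m_k\le\|\psi\|_\infty\int d_\eta m_k+C\eta\int m_k$. With \eqref{outer} and \eqref{apriori}, and since $\eta$ is arbitrary, this gives
\begin{equation}\label{loss}
\int_s^t\!\!\int\psi m_k\le\|\psi\|_\infty\Big(b_k(s)+\Lambda\int_s^tb_k\Big)+o(1).
\end{equation}
In $D$ we write
\[
v_k(t)=Q_{t-s}v_k(s)+p_k(t)-q_k(t),\qquad q_k(t)=\int_s^tQ_{t-\tau}m_k(\tau)\,d\tau\ge0 .
\]
Here $p_k\ge0$ solves $\p_tp=\Delta p+\Lambda p$, vanishes at time $s$, and equals $v_k$ on $\p D$. The quantity $\langle q_k(t)\rangle$ is the left side of \eqref{loss}. By Green's formula and Lemma~\ref{l:trace},
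\[
\langle p_k(t)\rangle=\int_s^t\!\!\int_{\p D}|\nabla\psi|\,v_k=o(1).
\]
This proves (ii).

(iii) Take $s=0$. The maximum principle gives $p_k(t)\le e^{\Lambda t}G_t*v_k(0)\le C$ for $t\ge t_0$. Since $\langle p_k(t)\rangle\to0$ and $\psi>0$ in $D$, we obtain $\int_Dp_k(t)\to0$.
\end{proof}

\begin{corollary}\label{c:stable}
Suppose that $\limsup_kN(v_k(0))\le\delta$. Then
\[
\limsup_kb_k(t)\le e^{\Lambda t}\delta\quad(0\le t\le T),\qquad\limsup_k\sup_{t_0\le t\le T}N(v_k(t))\le C_T\delta,
\]
where $C_T$ depends only on $T$ and $D$. If $\delta=0$, then $v_k(t)\to\psi$ in $L^1(X)$, uniformly on $[t_0,T]$.
\end{corollary}

\begin{proof}
The first bound follows from Lemma~\ref{l:limit}(i) with $s=0$, by the lemmas of Fatou and Gronwall. We insert it into (i) and (ii) and use \eqref{Q} to get the second. The last statement follows because $v_k$ is uniformly bounded on $[t_0,T]$ and $\psi>0$ in $D$.
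\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Take $X=\R^n$, $u_k(0)=k\psi$ and $A_k=k$. If \eqref{est} holds, Corollary~\ref{c:stable} gives, for every $t>0$,
\[
e^{\gamma t}=\lim_{k\to\infty}\frac{\langle u_k(t)\rangle}{k}\le C\|\psi\|_1\|\psi\|_\infty\,e^{\omega t}.
\]
Hence $\omega\ge\gamma$. The second statement follows from Theorem~\ref{t:bound} and Proposition~\ref{p:Lambda}.
\end{proof}

\section{Unbounded Solutions and Their Profile}\label{s:growth}

Theorem~\ref{t:sharp} rests on growth during a long but finite time. To obtain a single solution that grows forever, we must prevent rival colonies from developing outside $D$. We do so under any one of the following conditions.
\begin{itemize}
\item[(K1)] $n\ge2$ and $\phi$ is invariant under rotations.
\item[(K2)] $n=1$, $\phi$ has compact support, and every bounded component of $\R\setminus S$ other than $H$ is shorter than $H$.
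\item[(K3)] For all $\eta,\kappa>0$ there is $c>0$ such that $\phi(dz)\ge c\,e^{-\kappa|z|}dz$ outside $(1+\eta)H$.
\end{itemize}
Condition (K2) covers every even kernel with support $\{R\le|z|\le R'\}$; the example of \cite{HR} is the case $R=R'$. Condition (K3) allows any dimension, and it holds for the density $c\,|z|^{-n-1}\mathbf 1_{z\notin H}$. We take $X$ to be the circle in case (K2), and $\R^n$ otherwise.

\begin{theorem}\label{t:growth}
Assume \eqref{H}, one of (K1)--(K3), and $\mu>\Lambda$. For every sufficiently large $A$, the solution on $X$ with datum $A\psi$ satisfies
\[
\lim_{t\to\infty}\frac{\ln\|u(t)\|_\infty}{t}=\lim_{t\to\infty}\frac{\ln\langle u(t)\rangle}{t}=\mu-\Lambda,\qquad
\lim_{t\to\infty}\Big\|\frac{u(t)}{\langle u(t)\rangle}-\psi\Big\|_{L^1(X)}=0 .
\]
\end{theorem}

By Theorem~\ref{t:bound}, no solution has a larger exponential rate. The proof is an iteration over time intervals of fixed length.

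Let $U$ be the solution with datum $A\psi$, where $A\ge1$. For $\tau\ge0$ and $\delta>0$, we call the pair $(U,\tau)$ \emph{$\delta$-good} if $a=\langle U(\tau)\rangle$ satisfies
\begin{equation}\label{good}
a\ge Ae^{\gamma\tau/2},\qquad\|U(\tau)/a\|_1\le2\|\psi\|_1+1,\qquad N(U(\tau)/a)\le\delta .
\end{equation}
A \emph{$\delta$-good sequence} is a sequence of such pairs $(U_k,\tau_k)$ with $A_k:=\langle U_k(\tau_k)\rangle\to\infty$. The initial amplitude $A$ may depend on $k$. To such a sequence we attach $u_k=U_k(\tau_k+\cdot)$ and the functions \eqref{vk}.

The conditions (K1)--(K3) enter only through the next lemma, which is proved in the Appendix.

\begin{lemma}\label{l:decay}
There exist $C_1,\sigma>0$ with the following property. For every $T\ge2$ there is $\delta_T>0$ such that every $\delta$-good sequence with $\delta\le\delta_T$ satisfies
\[
\limsup_kb_k(t)\le C_1\delta\,e^{-\sigma t},\qquad0\le t\le T .
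\]
\end{lemma}

\begin{lemma}\label{l:contract}
There exist $T\ge2$ and $\delta_0,C_2>0$ with the following property. For each $\delta\in(0,\delta_0]$ there is $A(\delta)$ such that, if $(U,\tau)$ is $\delta$-good and $\langle U(\tau)\rangle\ge A(\delta)$, then $(U,\tau+T)$ is $\delta/2$-good and
\begin{equation}\label{ratio}
\Big|\frac{\langle U(\tau+T)\rangle}{e^{\gamma T}\langle U(\tau)\rangle}-1\Big|\le C_2\delta .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to show that both conclusions hold for large $k$ along every $\delta$-good sequence. Let $T\ge2$ and $\delta\le\delta_T$. In this proof $C$ does not depend on $T$, on $\delta$, or on the sequence.

Lemma~\ref{l:limit}(ii) with $s=0$, Lemma~\ref{l:decay} and \eqref{Q} give
\[
\limsup_k\|v_k(t)-\psi\|_\psi\le C\delta,\qquad0<t\le T .
\]
The quotient in \eqref{ratio} is $c_k=\langle v_k(T)\rangle$, and therefore $\limsup_k|c_k-1|\le C\delta$. This proves \eqref{ratio}. The same three results with $s=T/2$ now give
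\[
\limsup_k\big\|v_k(T)-\langle v_k(T/2)\rangle\psi\big\|_\psi\le C\delta\big(e^{-\beta T/2}+e^{-\sigma T/2}\big).
\]
Replacing $\langle v_k(T/2)\rangle$ by $c_k$ at most doubles the left side. Adding $b_k(T)$, we obtain
\[
\limsup_k\,c_kN\big(v_k(T)/c_k\big)\le C\delta\big(e^{-\beta T/2}+e^{-\sigma T/2}\big).
\]
Finally, $\langle v_k(0)\rangle=1$, so Lemma~\ref{l:limit}(iii), Lemma~\ref{l:decay} and \eqref{Q} give
\[
\limsup_k\|v_k(T)\|_1\le\|\psi\|_1+C\delta .
\]
Fix $T$ so that $e^{\gamma T/2}\ge2$ and $C(e^{-\beta T/2}+e^{-\sigma T/2})\le1/8$. Then fix $\delta_0\le\delta_T$ with $C\delta_0\le1/4$. For large $k$ we have $c_k\ge1/2$, and the three conditions \eqref{good} hold at time $\tau_k+T$ with $\delta/2$ in place of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:growth}]
Let $A\ge\max\{1,A(\delta_0)\}$ and $a_j=\langle u(jT)\rangle$. The pair $(u,0)$ is $\delta_0$-good. By Lemma~\ref{l:contract} and induction, so is $(u,jT)$ for every $j$, and in particular $a_j\to\infty$. If $(u,jT)$ is $\delta$-good for all large $j$, the same lemma shows that it is $\delta/2$-good for all large $j$. Hence
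\[
N(u(jT)/a_j)\to0,\qquad a_{j+1}/a_j\to e^{\gamma T}.
\]
We apply Corollary~\ref{c:stable} on $[0,2T]$ to $u_j=u(jT+\cdot)$ and $A_j=a_j$. Uniformly for $T\le t\le2T$, the functions $e^{-\gamma t}u(jT+t)/a_j$ converge to $\psi$ in $L^1$. They are uniformly bounded by \eqref{apriori}. All three limits follow.
\end{proof}

Together with Theorem~\ref{t:bound} and Proposition~\ref{p:Lambda}, this gives the following result.

\begin{corollary}
Let $n\ge2$ and let $\phi$ be any rotation invariant probability measure. If $\mu R^2<4j_n^2$, all solutions of \eqref{eq} are bounded. If $\mu R^2>4j_n^2$, some solution with compactly supported datum grows exponentially. In particular, all solutions are bounded for all $\mu$ if and only if $0\in\supp\phi$.
\end{corollary}

\section{Spreading and Localization}\label{s:spread}

Below the threshold, the spreading theorem of \cite{HR} holds for every kernel.

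\begin{theorem}
Let $\phi$ be any probability measure, and let $\mu<\Lambda$ and $u_0\not\equiv0$. Then
\[
\liminf_{t\to\infty}\,\min_{|x|\le ct}u(t,x)>0\qquad\text{for }0\le c<2\sqrt\mu .
\]
If $u_0$ has compact support, then $\sup_{|x|\ge ct}u(t,x)\to0$ for $c>2\sqrt\mu$.
\end{theorem}

We bound the feedback by a power of the population that it regulates. This device is used for persistence in \cite{DMPZ}. Here it takes the form of the same-time Harnack inequality of \cite{BHR}, and we prove the simple case that we need.

\begin{proof}
The second statement follows from \eqref{heat}. By Theorem~\ref{t:bound}, $u\le M$ for some $M$. For $t\ge1$ we therefore have
\[
e^{-\mu M}G_1*u(t-1)\le u(t)\le e^\mu G_1*u(t-1).
\]
Since $\int G_1(y-z)^2G_1(y)^{-1}dy=e^{|z|^2/2}$, the Cauchy--Schwarz inequality gives
\[
u(t,x-z)\le Ce^{|z|^2/4}u(t,x)^{1/2}.
\]
Let $0<\ep<1$ and choose $L$ with $M\phi(\R^n\setminus B_L)\le\ep/2$. Then $\phi*u\le\ep/2+C_Lu^{1/2}\le\ep+C_\ep u$, so
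\[
\p_tu\ge\Delta u+\mu u(1-\ep-C_\ep u),\qquad t\ge1 .
\]
By Aronson and Weinberger \cite{AW}, every nontrivial solution of the corresponding local equation with values in $[0,(1-\ep)/C_\ep]$ tends to $(1-\ep)/C_\ep$, uniformly on $|x|\le ct$ for $c<2\sqrt{\mu(1-\ep)}$. We conclude by comparison, as $\ep$ is arbitrary.
\end{proof}

Above the threshold, a growing colony can suppress the population everywhere else.

\begin{theorem}
Assume \eqref{H}, (K3) and $\mu>\Lambda$. The solutions of Theorem~\ref{t:growth} satisfy, for every $\eta>0$,
\[
\lim_{t\to\infty}\,\sup_{|x|_D\ge1+\eta}u(t,x)=0 .
\]
\end{theorem}

\begin{proof}
Let $0<\eta<1$. We prove the statement with $2\eta$ in place of $\eta$. For $|x|_D\ge1+\eta$, set
\[
W_x=-\Big(1-\frac\eta4\Big)\frac{x}{|x|_D}+\frac\eta8D\ \subset\ \Big(1-\frac\eta8\Big)D .
\]
Then $|x-y|_D\ge2+\eta/2$ for $y\in W_x$, and $\int_{W_x}\psi$ has a positive lower bound independent of $x$. By (K3) and Theorem~\ref{t:growth}, for each $\kappa>0$ there is $c>0$ such that, for large $t$,
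\[
\phi*u(t,x)\ge c\,e^{\gamma t/2-\kappa|x|},\qquad|x|_D\ge1+\eta .
\]
Set $c_1=3\sqrt\mu$ and $\kappa=\gamma/(4c_1)$. On $|x|\ge c_1t$ the solution tends to zero uniformly, by \eqref{heat}.

Now let $|y|\le c_1t$ and $|y|_D\ge1+2\eta$. For some $r>0$ independent of $y$, the cube $y+[-r,r]^n$ lies in $\{|x|_D\ge1+\eta\}$. If $t$ is large, then $\mu(\phi*u-1)\ge h^2$ in this cube at all times $s\in[t-1,t]$, where $h=c'e^{\gamma t/8}$ and $c'>0$. The function
\[
\bar u(s,x)=\|u_0\|_\infty e^{\mu t}\Big(e^{-h^2(s-t+1)}+\sum_{i=1}^n\frac{\cosh h(x_i-y_i)}{\cosh hr}\Big)
\]
solves $\p_s\bar u=\Delta\bar u-h^2\bar u$ and dominates $u$ on the parabolic boundary. Hence $u(t,y)\le Ce^{\mu t}(e^{-h^2}+2ne^{-hr})$, which tends to zero.
\end{proof}

\section{Final Remarks}\label{s:final}

We have shown that competition regulates a diffusing population as soon as it acts at arbitrarily short distances, however weakly. If there is a range free of competition, regulation depends on how this range compares with the diffusion length $\mu^{-1/2}$. For heavy-tailed kernels the same threshold separates the regime in which every population invades from a regime in which some remain confined.

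Theorem~\ref{t:bound} also shows that the value $\pi^2/R^2$ in the example of \cite{HR} is exact. The same is true for the single shifted mass $\delta_R$ considered in \cite{SK}, because the two kernels act in the same way on $2R$-periodic functions.

Three questions are not settled here. First, Theorem~\ref{t:sharp} covers every even kernel on the line with $R>0$, but we have constructed an individual unbounded solution on the line only under (K2) or (K3). For other kernels a second colony may grow at the same rate as the first. Second, at $\mu=\Lambda$ and under \eqref{H}, there is no dissipative estimate and all growth is subexponential, but we do not decide whether each solution is bounded. Third, Theorem~\ref{t:bound} applies to asymmetric kernels and to holes of any shape, and we do not know in general whether it is optimal for them.

\appendix

\section{Appendix: Proof of Lemma~\ref{l:decay}}

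\subsection{Isotropic Kernels and Heavy Tails}

In cases (K1) and (K3), symmetry forces the population outside $D$ to compete with itself. We show that $b_k(t)\to0$ for every $t\in(0,T]$. Since $b_k(0)\le\delta$, the lemma then holds with $C_1=\sigma=\delta_T=1$.

\medskip
\noindent{\bf First step.} Let $\eta,\kappa>0$ and $E_L=\{x\in B_L:|x|_D\ge1+\eta\}$. We claim that there is $c>0$ such that
\begin{equation}\label{self}
\int f\,\phi*f\ge c\,e^{-\kappa L}\Big(\int_{E_L}f\Big)^2,\qquad L\ge1,
\end{equation}
for every continuous $f\ge0$ that is radial in case (K1) and even in case (K3).

In case (K3), divide $E_L$ into at most $CL^n$ sets $W$ of diameter at most $\eta$ for $|\cdot|_D$. If $x,y\in W$, then $|x+y|_D\ge2+\eta$ and $|x+y|\le2L$. Condition (K3), with $\eta/2$ and $\kappa/4$, gives
\[
\int_Wf\,\phi*f\ge c\,e^{-\kappa L/2}\int_Wf\int_{-W}f=c\,e^{-\kappa L/2}\Big(\int_Wf\Big)^2 .
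\]
Summing over $W$ and using the Cauchy--Schwarz inequality, we obtain \eqref{self}.

In case (K1), $D=B_{R/2}$ and $\phi$ is a mixture of uniform measures on spheres. The radii $\varrho\in[R,(1+\eta/2)R]$ carry positive mass. Let $z$ be uniform on such a sphere, let $r=|x|\ge(1+\eta)R/2$, and set $r'=|x-z|$. The cosine of the angle between $x$ and $z$ is
\[
\theta=\frac{\varrho}{2r}+\frac{(r-r')(r+r')}{2r\varrho},
\]
and it has density $c_n(1-\theta^2)^{(n-3)/2}$ on $(-1,1)$. The first term lies in $[0,(1+\eta/2)/(1+\eta)]$. If $|r'-r|\le h\le R/4$, the second has modulus at most $2h/R$, and $|d\theta/dr'|=r'/(r\varrho)\ge1/(2\varrho)$. Thus, for a small fixed $h$, the density of $r'$ is bounded below on $[r-h,r+h]$, uniformly in $r$ and $\varrho$. Writing $f$ as a function of the radius, we obtain
\[
\phi*f(x)\ge c\int_{r-h}^{r+h}f(r')\,dr' .
\]
Divide $E_L$ into at most $CL$ spherical shells $W$ of thickness at most $h$. Then $\int_Wf\,\phi*f\ge cL^{1-n}(\int_Wf)^2$, and \eqref{self} follows as before.

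\medskip
\noindent{\bf Second step.} Set $\nu=\mu+n$. By \eqref{heat}, the solution with datum $A\psi$ satisfies $\int e^{|x|}U(t)\le CAe^{\nu t}$. Along a $\delta$-good sequence, \eqref{good} gives $A\le A_k$ and $e^{\tau_k}\le A_k^{2/\gamma}$. Let $\alpha=1+2\nu/\gamma$ and $L_k=\alpha\ln A_k$. For $0\le t\le T$ we get
\[
\int_{|x|\ge L_k}v_k(t)\le Ce^{\nu\tau_k-L_k}\le C/A_k .
\]
On the other hand, \eqref{self} with $\kappa=1/(2\alpha)$ and the bound on $m_k$ in \eqref{apriori} give
\[
\int_0^T\Big(\int_{E_{L_k}}v_k\Big)^2dt\le C_\eta\,e^{\kappa L_k}/A_k=C_\eta A_k^{-1/2}.
\]
The remaining part of $E$ is $\Sigma_\eta$. We use \eqref{shell} there, let $k\to\infty$ and then $\eta\to0$, and find that $\int_0^Tb_k\to0$. Averaging Lemma~\ref{l:limit}(i) over $s\in(0,t)$ now gives $b_k(t)\to0$ for each $t>0$. \qed

\subsection{Compactly Supported Kernels on the Line}

In case (K2), the colony in $D$ leaves its rivals only intervals shorter than $R$. We identify $\overline E$ with $[R/2,R'+R/2]$ and set $S_+=S\cap[R,R']$. The set $D+S_+$ is open and contained in $E$. Its complement in $\overline E$ consists of the two endpoints and of the intervals $[g_1+R/2,\,g_2-R/2]$, where $(g_1,g_2)$ runs over the gaps of $S_+$ of length at least $R$. These components are finite in number. By (K2) we may choose $\ell<R$ larger than all their lengths.

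\medskip
\noindent{\bf First step.} Choose a smooth positive function $\zeta$ on $\overline E$ that equals $\cos(\pi(x-x_i)/\ell)$ near each component, where $x_i$ is the midpoint of the component. The two endpoints are included. With $\sigma=\pi^2/\ell^2-\Lambda>0$, the function $\zeta''+(\Lambda+\sigma)\zeta$ has compact support in $D+S_+$. Hence
\[
\zeta''+(\Lambda+\sigma)\zeta\le C\mathbf 1_W,\qquad W=\bigcup_{i=1}^m(D'+z_i),
\]
for some compact interval $D'\subset D$ and points $z_i\in S_+$. The set $W$ is a compact subset of $E$.

For small $\eta$ we have $\zeta'd_\eta'\le0$. So $(\zeta d_\eta)''-\zeta''d_\eta$ is at most a constant times the counting measure of $\p D$. We test \eqref{eqv} with $e^{\sigma t}\zeta d_\eta$ and discard the term containing $m_k$. We let $k\to\infty$ and then $\eta\to0$, using Lemma~\ref{l:trace} and \eqref{shell}. For $1\le t\le T$ this yields
\begin{equation}\label{circle}
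e^{\sigma t}\limsup_kb_k(t)\le C\limsup_kb_k(1)+Ce^{\sigma T}\limsup_k\int_1^T\!\!\int_Wv_k ,
\end{equation}
with $C$ independent of $T$, $\delta$ and the sequence.

\medskip
\noindent{\bf Second step.} The last term is quadratic in $\delta$. Indeed, the local boundedness estimate for nonnegative subsolutions of the heat equation and Corollary~\ref{c:stable} give
\[
\limsup_k\sup_{[1,T]\times W}v_k\le C\limsup_k\int_0^Tb_k\le C_T\delta .
\]
Moreover, $\psi\le v_k+|v_k-\psi|$, and $\psi$ is bounded below on $D'$. Therefore
\[
\int_{D'+z_i}v_k\le C\int_Dv_k(x)v_k(x+z_i)\,dx+C\|v_k-\psi\|_\psi\,\sup_Wv_k .
\]
By Lemma~\ref{l:trace} and Corollary~\ref{c:stable}, $\limsup_k\int_1^T\!\int_Wv_k\le C_T\delta^2$.

For $t\le1$, Corollary~\ref{c:stable} gives $\limsup_kb_k(t)\le e^\Lambda\delta$. The right side of \eqref{circle} is thus at most $C\delta+C_T\delta^2$, and the lemma follows with $\delta_T=1/C_T$. \qed

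\begin{thebibliography}{99}

\bibitem{AW} D.G.~Aronson and H.F.~Weinberger, \emph{Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math. 30: 33--76, 1978.

\bibitem{BNPR} H.~Berestycki, G.~Nadin, B.~Perthame and L.~Ryzhik, \emph{The non-local Fisher--KPP equation: travelling waves and steady states}, Nonlinearity 22: 2813--2844, 2009.

\bibitem{BHR} E.~Bouin, C.~Henderson and L.~Ryzhik, \emph{The Bramson delay in the non-local Fisher-KPP equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37: 51--77, 2020.

\bibitem{BL} H.J.~Brascamp and E.H.~Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22: 366--389, 1976.

\bibitem{Britton} N.F.~Britton, \emph{Spatial structures and periodic travelling waves in an integro-differential reaction-diffusion population model}, SIAM J. Appl. Math. 50: 1663--1688, 1990.

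\bibitem{CPQ} L.~Caffarelli, S.~Patrizi and V.~Quitalo, \emph{On a long range segregation model}, J. Eur. Math. Soc. 19, 2017; arXiv:1505.05433.

\bibitem{CFKS} H.L.~Cycon, R.G.~Froese, W.~Kirsch and B.~Simon, \emph{Schr\"odinger Operators}, Springer, 1987.

\bibitem{DHMP} E.N.~Dancer, D.~Hilhorst, M.~Mimura and L.A.~Peletier, \emph{Spatial segregation limit of a competition-diffusion system}, European J. Appl. Math. 10: 97--115, 1999.

\bibitem{DMPZ} M.~Doumic, A.~Marciniak-Czochra, B.~Perthame and J.P.~Zubelli, \emph{A structured population model of cell differentiation}, SIAM J. Appl. Math. 71: 1918--1940, 2011.

\bibitem{EG} L.C.~Evans and R.F.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{Friesecke} G.~Friesecke, \emph{Exponentially growing solutions for a delay-diffusion equation with negative feedback}, J. Differential Equations 98: 1--18, 1992.

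\bibitem{GVA} S.~G\'enieys, V.~Volpert and P.~Auger, \emph{Pattern and waves for a model in population dynamics with nonlocal consumption of resources}, Math. Model. Nat. Phenom. 1, 2006.

\bibitem{HR} F.~Hamel and L.~Ryzhik, \emph{On the nonlocal Fisher-KPP equation: steady states, spreading speed and global bounds}, Nonlinearity 27: 2735--2753, 2014.

\bibitem{LCS} J.~Li, L.~Chen and C.~Surulescu, \emph{Global existence, asymptotic behavior, and pattern formation driven by the parametrization of a nonlocal Fisher-KPP problem}, arXiv:1909.07934, 2019.

\bibitem{Ouyang} T.~Ouyang, \emph{On the positive solutions of semilinear equations $\Delta u+\lambda u-hu^p=0$ on the compact manifolds}, Trans. Amer. Math. Soc. 331: 503--527, 1992.

\bibitem{Penington} S.~Penington, \emph{The spreading speed of solutions of the non-local Fisher-KPP equation}, J. Funct. Anal. 275, 2018; arXiv:1708.07965.

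\bibitem{SK} M.I.~Simoy and M.N.~Kuperman, \emph{Minimal kernel for nonlocal pattern formation in population dynamics}, arXiv:2612.35821, 2026.

\bibitem{STTZ} N.~Soave, H.~Tavares, S.~Terracini and A.~Zilio, \emph{Variational problems with long-range interaction}, Arch. Ration. Mech. Anal. 228, 2018; arXiv:1701.05005.

\end{thebibliography}
\end{document}
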